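\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dmod}{\on{D-mod}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\Coh}{\on{Coh}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On the finiteness of D-modules over a commutative base}
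\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CX$ be a smooth connected separated complex Deligne--Mumford stack with quasi-projective
coarse space. We prove that the DG category of D-modules on $\CX$ is finite over the category of
quasi-coherent sheaves on some variety if and only if $\CX$ has a finite \'etale cover by an
abelian variety. We deduce that D-modules on any other such $\CX$ cannot form a semi-orthogonal
component of the coherent sheaves on a stack with a quasi-projective good moduli space.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{The question}

\sssec{}
Drinfeld and Gaitsgory \cite{DG} established finiteness properties of three categories attached to
an algebraic stack: $\Dmod$, $\QCoh$ and $\IndCoh$. These are the categories that enter the geometric
Langlands correspondence \cite{AG,GR}, which identifies D-modules on one stack with
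$\CO$-modules on another. In the abelian case the correspondence is the Fourier transform of Laumon
\cite{La} and Rothstein \cite{Ro},
\begin{equation}\label{e:LR}
\Dmod(A)\simeq \QCoh(A^\natural).
\end{equation}
Here $A$ is an abelian variety and $A^\natural$ is the variety of flat line bundles on $A$.

We ask which other spaces admit a harmonic analysis of this kind. We do not require an equivalence,
or even a fully faithful functor. We require only that D-modules be \emph{finite} over some commutative base.

\sssec{}
Throughout the paper, $\CX$ is a smooth connected separated Deligne--Mumford stack of finite type over
$\BC$, with quasi-projective coarse space, and $n=\dim\CX$. Any smooth connected
quasi-projective variety is an example. We call $\CX$ \emph{virtually abelian} if it has a finite \'etale cover
by an abelian variety.

\begin{defn}\label{d:finite}
Let $S$ be a smooth quasi-projective scheme. A continuous functor $F:\QCoh(S)\to\Dmod(\CX)$ is
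\emph{finite} if it preserves compactness, and its right adjoint sends compact objects to complexes
with coherent cohomology sheaves.
\end{defn}

The model is extension of scalars along a module-finite homomorphism from a commutative Noetherian ring.
A finite functor whose image generates is thus a kind of Noether normalization of $\Dmod(\CX)$.
Allowing singular $S$ would add nothing: embed $S$ as a closed subscheme of a smooth one and
precompose with restriction.

\ssec{Results on finite functors}

\sssec{}
A coherent complex of D-modules is called \emph{torsion} if its characteristic variety is not all of
$T^*\CX$. It is called \emph{lisse} if its cohomology sheaves are $\CO$-coherent.

\begin{thm}\label{t:A}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\CX$ is virtually abelian;
\item[(b)] there is a finite functor $\QCoh(S)\to\Dmod(\CX)$ whose image generates;
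\item[(c)] there is a finite functor $\QCoh(S)\to\Dmod(\CX)$ that sends some perfect complex to a
non-torsion object.
\end{enumerate}
\end{thm}

This resembles the theorem of Isaacs and Passman \cite{IP}, by which a group with irreducible
representations of bounded dimension has an abelian subgroup of finite index. For many $\CX$
we can say more.

\begin{thm}\label{t:B}
If $\CX$ is not proper, then every finite functor to $\Dmod(\CX)$ is zero. If $\CX$ is proper and
$\int_\CX c_n(T_\CX)\neq0$, then every finite functor sends perfect complexes to lisse ones.
\end{thm}

\ssec{Results on spectral stacks}

\sssec{}
In geometric Langlands the spectral side is a singular stack, and one uses a subcategory of its coherent
sheaves. The next theorem allows both. In it, $\CZ$ is an eventually coconnective QCA stack, almost of finite
type over $\BC$, in the sense of \cite{DG}.

\begin{thm}\label{t:C}\hfill
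\begin{enumerate}
\item[(a)] Let $\pi:\CZ\to S$ be a map to a smooth quasi-projective scheme such that $\pi_*$ preserves
coherence. Let $\mathbf C\subset\Coh(\CZ)$ be a full stable subcategory preserved by tensoring with
$\pi^*\Perf(S)$. If there is a fully faithful functor $\Dmod(\CX)^c\to\mathbf C$ with a left adjoint,
then $\CX$ is virtually abelian.
\item[(b)] Let $\CZ$ have affine diagonal. If $\Dmod(\CX)$ is equivalent to $\QCoh(\CZ)$ or to
$\IndCoh(\CZ)$, then $\CX$ is virtually abelian.
\item[(c)] If $\CX$ is virtually abelian, then $\Dmod(\CX)$ is a direct summand of $\QCoh(\CZ)$ for some
smooth separated Deligne--Mumford stack $\CZ$ with quasi-projective coarse space.
\end{enumerate}
\end{thm}

A map $\pi$ as in (a) exists when $\CZ$ is classical and has a quasi-projective good moduli space
\cite[Theorem 4.16]{Al}. For $\mathbf C$ one may take perfect complexes, all coherent complexes, those with
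prescribed singular support, or twisted sheaves.

\sssec{}
For instance, consider the moduli space of stable bundles of rank $r\geq2$ on a curve of genus at least $2$, with fixed
determinant of degree prime to $r$. It is a Fano variety, so it has no Langlands dual in the sense of (a) or (b).
In contrast, the non-separated stack $\on{Bun}_G$ does have a dual \cite{GR}.

\sssec{}
Our method depends on the separatedness of $\CX$. We do not determine which general QCA stacks have a
spectral description. Nor do we address the compact generation of $\QCoh$, which was left open in \cite{DG}.

\ssec{Earlier work}

\sssec{}
The equivalence \eqref{e:LR} was extended to other algebras on abelian varieties by Polishchuk and Rothstein
\cite{PR}. The closest published work in the opposite direction concerns Orlov's question of whether
$\Dmod(X)$ determines $X$. Arinkin settled it for abelian varieties (see \cite{Fa}), and Tikaradze
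\cite{Ti} studied affine varieties by reduction modulo $p$. Theorem \ref{t:C} is related to
Orlov's geometric noncommutative schemes \cite{Or}, here in a non-proper setting.

\sssec{}
Our tools are known. We use the center of the algebra of crystalline differential operators \cite{BMR}, and the
$p$-supports of Kontsevich \cite{Ko} and Bitoun \cite{Bi}. We also use the characteristic polynomial of the
$p$-curvature, as in \cite{LP,BB}. The last step rests on \cite{DPS} and on Yau's theorem \cite{Y}.

\ssec{Contents of the paper}

\sssec{}
In Sect.~\ref{s:kernel} we show that a finite functor is given by a family of flat connections on $\CX$, and that
this family stays coherent on a compactification of $S$. In Sect.~\ref{s:covers} we prove a statement on
families of spectral covers, which is the geometric core of the argument. In Sect.~\ref{s:modp} we reduce the
family modulo a prime. Its $p$-support is a family of compact $n$-folds that sweeps out the Frobenius pullback of
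the cotangent bundle, and this forces $T_\CX$ to be numerically flat. Theorems \ref{t:A} and \ref{t:B} are
proved in Sect.~\ref{s:proofs}, and Theorem \ref{t:C} in Sect.~\ref{s:spectral}.

\ssec{Conventions and notation}

\sssec{}
Our conventions on DG categories are those of \cite{DG}. We write $\mathbf C^c$ for the compact objects of
$\mathbf C$. Functors are derived unless we say otherwise.

The stack $\CX$ is safe, so $\Dmod(\CX)$ is compactly generated and its compact objects are the coherent
complexes \cite[Theorem 8.1.1 and Corollary 10.2.7]{DG}. We regard D-modules as left modules over the
\'etale sheaf $\D=\D_\CX$. A \emph{chart} is a non-empty connected affine scheme that is \'etale over $\CX$.

\sssec{}\label{sss:torsion}
On a chart $U$ the ring $\D(U)$ is a Noetherian domain. A coherent complex is torsion exactly when it
becomes zero over the skew field of fractions of $\D(U)$. So the torsion complexes form a thick subcategory, which
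does not contain $\D$. The duality $\BD=R\mathcal Hom_\D(-,\D)$ preserves the property of being torsion, and
also that of being lisse.

\sssec{}
We use freely two standard facts. In characteristic $0$, a coherent sheaf with an integrable connection on a smooth
stack is locally free. A separated Deligne--Mumford stack of finite type admits a finite surjection from a scheme
\cite[Th\'eor\`eme 16.6]{LM}.

\section{The kernel of a finite functor}\label{s:kernel}

Fix a finite functor $F:\QCoh(S)\to\Dmod(\CX)$. Its right adjoint $G$ is continuous, because $F$ preserves
compactness. In this section we replace $F$ by a single sheaf.

\ssec{Two coherence properties}

\sssec{}
By Verdier duality \cite[Sect.~8.4]{DG}, the dual of $\Dmod(\CX)$ is the category of right $\D$-modules. The
pairing is $\langle M',M\rangle=\Gamma(\CX,M'\otimes_\D M)$, and $\RHom(M_1,M)=\langle\BD M_1,M\rangle$ for
coherent $M_1$. Hence $G$ has a kernel: there is a complex $P$ on $\CX\times S$, with commuting actions of
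$\D^{\on{op}}$ and $\CO_S$, such that
$$G(M)=p_{S*}(P\otimes_\D M).$$
The same kernel defines a functor in the other direction,
$$\Theta(N):=p_{\CX*}(P\otimes_{\CO_S}N).$$
For perfect $N$ and any $M$ we have
$$\langle\Theta(N^\vee),M\rangle\simeq\RHom(N,G(M))\simeq\RHom(F(N),M)\simeq\langle\BD F(N),M\rangle .$$
Therefore
\begin{equation}\label{e:Theta}
\Theta(N^\vee)\simeq\BD F(N).
\end{equation}
In particular, $\Theta$ preserves compactness.

\sssec{}
Choose an open embedding $j:S\to\ol S$, where $\ol S$ is smooth and projective and the complement of $S$ is
a divisor $\partial$. Put $\ol P:=(\on{id}\times j)_*P$.

\begin{lem}\label{l:coherence}\hfill
\begin{enumerate}
\item[(a)] $\ol P$ is bounded, and its cohomology sheaves are coherent over
$\D^{\on{op}}\boxtimes\CO_{\ol S}$.
\item[(b)] The cohomology sheaves of $P$ are coherent over $\CO_{\CX\times S}$.
\end{enumerate}
\end{lem}

\begin{proof}
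(a) By the projection formula, $\ol P$ is the kernel of $\Theta\circ j^*$. So it is the image of
$\Delta_*\CO_{\ol S}$ under $(\Theta\circ j^*)\otimes\on{Id}$. As $\ol S$ is smooth,
$\Delta_*\CO_{\ol S}$ is compact. It therefore lies in the thick subcategory generated by the external products of
perfect complexes. Thus $\ol P$ lies in the thick subcategory generated by the objects
$\Theta(j^*N)\boxtimes N'$, with $N$ and $N'$ perfect. These objects are coherent by \eqref{e:Theta}.

(b) As a complex of $\CO$-modules, $P$ is the kernel of the functor
$$E\mapsto G(\D\otimes_\CO E)=p_{S*}(P\otimes_\CO E),\qquad \QCoh(\CX)\to\QCoh(S).$$
The stack $\CX$ is smooth with finite diagonal. So $\QCoh(\CX)$ is compactly generated, and $\Delta_*\CO_\CX$ is
compact in $\QCoh(\CX)\otimes\QCoh(\CX)$ \cite[Theorem 3.3.5 and Corollary 4.3.4]{DG}. As in (a), $P$ lies in
the thick subcategory generated by the objects $E'\boxtimes G(\D\otimes E)$, with $E$ and $E'$ perfect. These have
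coherent cohomology by Definition \ref{d:finite}.
\end{proof}

\begin{lem}\label{l:proper}
If $F\neq0$, then $\CX$ is proper.
\end{lem}

\begin{proof}
By \eqref{e:Theta} we have $P\neq0$. By Lemma \ref{l:coherence} and Nakayama's lemma, the derived fiber $P_s$ is
non-zero for some $s\in S(\BC)$. It is a bounded complex with locally free cohomology sheaves of finite rank.

Suppose that $\CX$ is not proper. Then its coarse space contains a closed affine curve, so there is a finite map
$u:C\to\CX$ from a smooth affine curve. The sheaf $E=u_*\CO_C$ is perfect. The complex
$G(\D\otimes E)=p_{S*}(P\otimes E)$ is bounded and has coherent cohomology, so its derived fiber at $s$ is
finite-dimensional. That fiber is $\Gamma(C,u^*P_s)$. But $u^*P_s$ is non-zero and has locally free cohomology, and
$C$ is an affine curve. This is a contradiction.
\end{proof}

\ssec{Passing to a sheaf}

\sssec{}\label{sss:sheaf}
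For the rest of this section assume that $\CX$ is proper. Let $\CP$ be the direct sum of the cohomology sheaves of
$\ol P$, twisted by the inverse of the canonical bundle of $\CX$ so that $\D$ acts on the left. It has the following properties.
\begin{enumerate}
\item[(P1)] $\CP$ is coherent over $\D\boxtimes\CO_{\ol S}$.
\item[(P2)] $I_\partial\CP=\CP$, where $I_\partial$ is the ideal of $\partial$.
\item[(P3)] The restriction of $\CP$ to $\CX\times S$ is $\CO$-coherent.
\item[(P4)] There is a finite stratification $S=\bigsqcup S_\alpha$ by reduced locally closed subschemes, such that
the non-derived restriction of $\CP$ to each $\CX\times S_\alpha$ is locally free.
\end{enumerate}
Properties (P1) and (P3) are Lemma \ref{l:coherence}. Property (P2) holds because a local equation of $\partial$
acts invertibly on $\ol P$.

To prove (P4), let $S'\subset S$ be an integral closed subscheme. Over the generic point of $S'$, the restriction of
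$\CP$ is a coherent sheaf with connection, so it is locally free. Since $\CX$ is proper, it is locally free over a
dense open subset of $S'$. Now use Noetherian induction.

\sssec{}
For a line bundle $L$ on $\ol S$ and an integer $i$, put
$$M_{L,i}:=R^ip_{\CX*}(\CP\otimes L).$$
This is a coherent $\D$-module. Indeed, over a chart $\CP$ has a left resolution by finite sums of sheaves
$\D\boxtimes\CO(-a)$, and Serre's proof of the finiteness theorem applies.

\begin{lem}\label{l:reduce}
If all the $M_{L,i}$ are torsion (resp.\ lisse), then so is $F(N)$ for every perfect $N$.
\end{lem}

\begin{proof}
The restrictions of line bundles on $\ol S$ generate $\Perf(S)$ as a thick subcategory. The complex $\ol P$ is a
finite extension of shifts of its cohomology sheaves. So $\Theta(N^\vee)$ lies in the thick subcategory generated
by the right modules corresponding to the $M_{L,i}$. Apply \eqref{e:Theta} and Sect.~\ref{sss:torsion}.
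\end{proof}

\section{Families of spectral covers}\label{s:covers}

This section does not involve D-modules. The ground field $\kappa$ is algebraically closed, of any characteristic.

\ssec{The statement}

\sssec{}\label{sss:setting}
Let $Y$ be a smooth connected projective variety of dimension $n\geq1$, with an ample class $H$. Let $V$ be a vector
bundle of rank $r\geq1$ on $Y$, and put $T=\Spec_Y\Sym V$. Let $S$ be a separated scheme of finite type, and let
$\Gamma\subset T\times S$ be a closed subset. We assume:
\begin{enumerate}
\item[(i)] $\Gamma\to Y\times S$ is finite;
\item[(ii)] $\Gamma\to T$ is proper;
\item[(iii)] for every $s\in S(\kappa)$, each irreducible component of the fiber $\Gamma_s\subset T$ maps onto $Y$.
\end{enumerate}
By (i) and (iii), the components of $\Gamma_s$ are complete varieties of dimension $n$.

\begin{prop}\label{p:covers}\hfill
\begin{enumerate}
\item[(a)] If $\Gamma\to T$ is surjective, then $V$ is nef and $c_1(V)\cdot H^{n-1}=0$.
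\item[(b)] If $r=n$ and $\deg c_n(V)\neq0$, then $\Gamma$ is complete.
\end{enumerate}
\end{prop}

\ssec{Proof of Proposition \ref{p:covers}(a)}

We construct functions on $S$ from characteristic polynomials, and then transfer them to $T$.

\sssec{Choosing a component}
Let $\Gamma_1$ be an irreducible component of $\Gamma$ that maps onto $T$. Its image $S_1\subset S$ is closed, by (i).

Take a closed point $(\xi,s)\in\Gamma_1$ that lies on no other component of $\Gamma$. A component of $\Gamma_s$ through
$\xi$ is then contained in $\Gamma_1$, and it has dimension $n$. Such points form a dense open subset of $\Gamma_1$, so
$\dim\Gamma_1=\dim S_1+n$. Hence the finite map $\Gamma_1\to Y\times S_1$ is surjective.

Let $\wt\Gamma$ and $\wt S$ be the normalizations of $\Gamma_1$ and $S_1$. The map $\wt\Gamma\to Y\times\wt S$ is finite
and surjective, say of degree $e$. The map $\wt\Gamma\to T$ is proper and surjective.

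\sssec{Functions on $\wt S$}\label{sss:charpoly}
Let $v_1,\dots,v_r$ be a basis of $V$ over an affine open $U\subset Y$. We view the $v_a$ as functions on $T|_U$, hence on
the preimage of $U$ in $\wt\Gamma$. Let $u_1,\dots,u_r$ be indeterminates, and let
$$t^e+a_1(u)t^{e-1}+\dots+a_e(u)$$
be the characteristic polynomial of $\sum u_av_a$ with respect to the extension of function fields defined by
$\wt\Gamma\to Y\times\wt S$.

Each $a_i$ is homogeneous of degree $i$ in $u$. Its coefficients are regular on $U\times\wt S$, because this scheme is
normal and the $v_a$ are integral over it. The construction does not depend on the basis. So
$$a_i\in H^0(Y\times\wt S,\Sym^i(V^\vee))=H^0(Y,\Sym^i(V^\vee))\otimes\CO(\wt S).$$
Expanding the $a_i$ in bases of the spaces $H^0(Y,\Sym^i(V^\vee))$, we get finitely many functions
$h_1,\dots,h_l\in\CO(\wt S)$. By the Cayley--Hamilton theorem they have the following property:

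\smallskip
\noindent$(\ast)$ \emph{Fix $y\in Y$ and values of $h_1,\dots,h_l$. The points of $\wt\Gamma$ that lie over $y$ and at which
the $h_b$ take these values have finite image in $T_y$.}
\smallskip

Indeed, at such a point each coordinate $v_a$ is a root of a fixed monic polynomial.

\sssec{Functions on $T$}
Since $\wt\Gamma\to T$ is proper, each $h_b$, viewed on $\wt\Gamma$, is integral over $\CO_T$. Since $T$ is normal, the minimal
polynomial of $h_b$ over $\kappa(T)$ has its coefficients in
$$\CO(T)=\bigoplus_{m\geq0}H^0(Y,\Sym^mV).$$

We claim that the elements of positive degree in this ring have no common zero outside the zero section. Suppose that they all
vanish at some $\xi\in T_y$ with $\xi\neq0$. Then every function in $\CO(T)$ is constant on the line $\ell=\kappa\xi$.
So each $h_b$ takes finitely many values on the preimage of $\ell$ in $\wt\Gamma$. By $(\ast)$, this preimage has finite image in
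$\ell$. This contradicts the surjectivity of $\wt\Gamma\to T$.

\sssec{End of the proof}
By the claim, there are sections $\sigma_0,\dots,\sigma_N\in H^0(Y,\Sym^mV)$, for some $m>0$, with no common zero outside the
zero section. They generate $\CO(m)$ on $\mathbb P(V)=\on{Proj}\Sym V$. Hence $V$ is nef.

Consider $\sigma=(\sigma_0,\dots,\sigma_N):T\to\mathbb A^{N+1}$. Every closed point of $T$ lies on a component of some
$\Gamma_s$. That component is a complete variety of dimension $n$, so $\sigma$ is constant on it. As $\dim T=n+r$, we get
$\dim\sigma(T)\leq r$.

The set $\sigma(T)$ is the cone over the image of $\mathbb P(V)\to\mathbb P^N$. That image thus has dimension at most $r-1$. So for
$\zeta=c_1(\CO(1))$ we obtain
$$c_1(V)\cdot H^{n-1}=\zeta^r\cdot H^{n-1}=0. \qed$$

\ssec{Proof of Proposition \ref{p:covers}(b)}

\sssec{}
Let $\Sigma$ be a component of some $\Gamma_s$. The pullback of $V^\vee$ to $\Sigma$ has a tautological section, and its top Chern
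class has non-zero degree. So the section vanishes somewhere, that is, $\Sigma$ meets the zero section of $T$.

Let $\Gamma^0\subset\Gamma$ be the preimage of the zero section. It is complete by (ii), and we have just seen that it has the same image
$S'\subset S$ as $\Gamma$. Thus $S'$ is complete. By (i), $\Gamma$ is finite over $Y\times S'$, so it is complete as well. \qed

\section{Reduction modulo $p$}\label{s:modp}

In this section $\CX$ is proper, $n\geq1$, and $\CP$ is a sheaf with the properties (P1)--(P4). We fix $L$ and $i$, and write
$M=M_{L,i}$. We also fix a generically finite surjection $q:Y\to\CX$ from a smooth connected projective variety, and an ample class $H$ on
$Y$. Such a $q$ is obtained by resolving a component of a finite cover of $\CX$.

\ssec{The statement}

\begin{prop}\label{p:modp}\hfill
\begin{enumerate}
\item[(a)] If $M$ is not torsion, then $q^*T_\CX$ is nef and $c_1(q^*T_\CX)\cdot H^{n-1}=0$.
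\item[(b)] If $\int_\CX c_n(T_\CX)\neq0$, then $M$ is lisse.
\end{enumerate}
\end{prop}

\ssec{Spreading out}

\sssec{}
Choose a finitely generated subring $R\subset\BC$ over which $\CX$, $Y$, $q$, $H$, $\ol S$, $\partial$, $L$ and the $S_\alpha$ are defined.
We arrange that $\CX_R$ and $Y_R$ are smooth and proper, with geometrically connected fibers, and that $\ol S_R$ is smooth and projective.

Let $\D_R$ be the sheaf of crystalline differential operators on $\CX_R$. It is generated by functions and vector fields, and
$\on{gr}\D_R=\Sym T_{\CX_R/R}$. Its formation commutes with base change. After enlarging $R$, the sheaf $\CP$ descends to a coherent
$\D_R\boxtimes\CO_{\ol S_R}$-module $\CP_R$. The sheaves $R^ap_{\CX*}(\CP_R\otimes L)$ are coherent over $\D_R$. Let $M_R$ be the one with $a=i$;
then $M_R\otimes_R\BC=M$.

Generic flatness holds for all these modules. Indeed, locally they have good filtrations, whose associated graded modules are finitely
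generated over commutative $R$-algebras of finite type.

\sssec{}\label{sss:spread}
After inverting finitely many non-zero elements of $R$, we may assume the following.
\begin{enumerate}
\item[(1)] The sheaf $\CP_R$ and all the $R^ap_{\CX*}(\CP_R\otimes L)$ are flat over $R$. Hence the formation of $M_R$ commutes with
base change, as one sees from a \v Cech complex on $\ol S_R$.
\item[(2)] Properties (P1)--(P4) hold for $\CP_R$.
\item[(3)] $M_R$ has a good filtration with $R$-flat associated graded sheaf.
\item[(4)] If $M$ is not torsion, then over some chart $U_R$ with non-empty fibers there is an injection $\D_R\to M_R$ with $R$-flat cokernel.
\end{enumerate}

Let us justify (2). For (P2), the sheaf $\CP_R/I_\partial\CP_R$ is coherent over $\D_R\boxtimes\CO_{\ol S_R}$ and vanishes over
$\BC$. So it is killed by a non-zero element of $R$. For (P3), work on one of finitely many affine charts. Over $\on{Frac}(R)$ there is a finite
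set of sections whose $\CO$-span contains a set of $\D_R\boxtimes\CO$-generators and is stable under a generating set of vector fields. These conditions
involve finitely many denominators. For (P4), local freeness of a coherent sheaf spreads out, as does the fact that the $S_\alpha$ cover $S$.

For (4), choose a section of $M_R$ on a chart that has zero annihilator over $\BC$, and apply generic flatness to the cokernel.

\ssec{The $p$-support}

\sssec{}
Let $\kappa$ be an algebraic closure of the residue field of a closed point of $\Spec R$, and let $p$ be its characteristic. A subscript $\kappa$
denotes base change, and $\on{Fr}$ denotes the absolute Frobenius.

The map $v\mapsto v^p-v^{[p]}$ on vector fields is $p$-linear and takes values in the center of $\D_\kappa$. It extends to an embedding of
algebras
$$\Sym_{\CO}(\on{Fr}^*T_{\CX_\kappa})\hookrightarrow\D_\kappa,$$
over which $\D_\kappa$ is a locally free left module of rank $p^n$ \cite[Sect.~1.3]{BMR}. These statements are \'etale-local, so they
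apply to stacks.

Put $\mathcal T=\Spec\Sym(\on{Fr}^*T_{\CX_\kappa})$. A coherent $\D_\kappa$-module is then a coherent sheaf on $\mathcal T$. Likewise,
$\CP_\kappa$ is a coherent sheaf on $\mathcal T\times\ol S_\kappa$. Let $\Gamma_\CX$ be its support.

\sssec{}\label{sss:Gamma}
Put $V=q_\kappa^*\on{Fr}^*T_{\CX_\kappa}$ and $T=\mathcal T\times_{\CX_\kappa}Y_\kappa=\Spec\Sym V$. Let
$\Gamma\subset T\times\ol S_\kappa$ be the preimage of $\Gamma_\CX$. We check the hypotheses of Sect.~\ref{sss:setting}.

By (P2) and Nakayama's lemma, $\Gamma_\CX$ does not meet $\mathcal T\times\partial_\kappa$. So $\Gamma$ is contained in $T\times S_\kappa$, while being closed in
$T\times\ol S_\kappa$. This gives (ii).

By (P3), the direct image of $\CP_\kappa|_{\mathcal T\times S_\kappa}$ under the affine map to $\CX_\kappa\times S_\kappa$ is coherent. This gives (i).

For $s\in S(\kappa)$, the fiber $\Gamma_s$ is the support of the non-derived pullback of $\CP_\kappa$ to $T\times\{s\}$. By (P4), this sheaf is
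locally free as an $\CO_{Y_\kappa}$-module. So its associated points lie over the generic point of $Y_\kappa$. Together with (i), this gives (iii).

Finally, by (1) we have $M_\kappa=R^ip_{\CX*}(\CP_\kappa\otimes L)$. Hence the support of $M_\kappa$ in $\mathcal T$ lies in the image of $\Gamma_\CX$.

\ssec{Proof of Proposition \ref{p:modp}}

\sssec{Point (a)}
By (4), $M_\kappa$ contains a copy of $\D_\kappa$ over a non-empty chart. Its support is therefore dense in the irreducible stack $\mathcal T$. The image of
$\Gamma_\CX$ is closed, so $\Gamma_\CX\to\mathcal T$ is surjective. Hence so is $\Gamma\to T$.

By Proposition \ref{p:covers}(a), the bundle $V=\on{Fr}^*(q^*T_\CX)_\kappa$ is nef and $c_1(V)\cdot H^{n-1}=0$. The same is then true of
$(q^*T_\CX)_\kappa$, since Frobenius pullback multiplies degrees by $p$.

The intersection number is constant over $\Spec R$. For nefness, let $\zeta$ be the tautological class on $\mathbb P(q^*T_\CX)_R$, and let $B$ be a relatively ample
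class. For each $m>0$, the class $m\zeta+B$ is ample on the fiber over $\kappa$. Ampleness is an open condition, so this class is ample over $\BC$. Hence $\zeta$ is nef over $\BC$. \qed

\sssec{Point (b)}
We have $\deg c_n(V)=p^n\deg(q)\int_\CX c_n(T_\CX)\neq0$. By Proposition \ref{p:covers}(b), $\Gamma$ is complete. So the support of $M_\kappa$ is proper. Being also affine over
$\CX_\kappa$, it is finite over $\CX_\kappa$. Thus $M_\kappa$ is $\CO$-coherent.

By (3), the filtration of $M_R$ induces a filtration of $M_\kappa$ with $\on{gr}_mM_\kappa=(\on{gr}_mM_R)_\kappa$. These sheaves vanish for $m\gg0$.
Now $\on{gr}_mM_R$ is coherent on the proper $R$-stack $\CX_R$. If its fiber over $\kappa$ is zero, then so is its generic fiber. Hence the filtration of $M$ is finite, and $M$ is lisse. \qed

\section{Proof of Theorems \ref{t:A} and \ref{t:B}}\label{s:proofs}

Both theorems are clear for $n=0$, so we assume $n\geq1$.

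\ssec{Proof of Theorem \ref{t:B}}

\sssec{}
The first assertion is Lemma \ref{l:proper}. The second follows from Proposition \ref{p:modp}(b), applied to each pair $(L,i)$, and Lemma \ref{l:reduce}. \qed

\ssec{Proof of Theorem \ref{t:A}}

\sssec{(a) implies (b)}
Let $f:A\to\CX$ be a finite \'etale cover. The functor $f_*$ on D-modules is left adjoint to $f^!$. Both preserve coherence, and $f^!$ is conservative. Take $S=A^\natural$, and let $F$ be the
composition of \eqref{e:LR} with $f_*$.

\sssec{(b) implies (c)}
The compact object $\D$ lies in the thick subcategory generated by $F(\Perf(S))$. So, by Sect.~\ref{sss:torsion}, some $F(N)$ is not torsion.

\sssec{(c) implies (a)}
By Lemma \ref{l:proper}, $\CX$ is proper. By Lemma \ref{l:reduce}, some $M_{L,i}$ is not torsion. By Proposition \ref{p:modp}(a), the bundle $q^*T_\CX$ is nef and its determinant has degree $0$.
A nef line bundle of degree $0$ is numerically trivial. So $q^*T_\CX$ is numerically flat, and all its real Chern classes vanish \cite[Corollary 1.19]{DPS}.

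The map $q$ has non-zero degree, so $q^*$ is injective on real cohomology. Therefore $c_1(T_\CX)=c_2(T_\CX)=0$. The next lemma finishes the proof. It is well known. \qed

\begin{lem}
If $\CX$ is proper and $c_1(T_\CX)=c_2(T_\CX)=0$ in real cohomology, then $\CX$ is virtually abelian.
\end{lem}

\begin{proof}
Let $\CX\to\CX_0$ be the rigidification along the generic stabilizer. It is an \'etale gerbe over a compact K\"ahler orbifold. By Yau's theorem \cite{Y}, in the orbifold form of \cite{Ca}, the orbifold $\CX_0$ has a
Ricci-flat K\"ahler metric $\omega$.

For $n\geq2$, the squared $L^2$-norm of its curvature is a multiple of $\int c_2\wedge\omega^{n-2}=0$. For $n=1$, Ricci-flat already means flat. So the metric is flat.

A compact flat orbifold is the quotient of Euclidean space by a crystallographic group \cite[Sect.~13.3]{Th}. By Bieberbach's theorem, $\CX_0$ has a finite \'etale cover by a complex torus $A_0$. This torus is finite over
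the coarse space, so it is an abelian variety.

The stack $\CX\times_{\CX_0}A_0$ is a gerbe over the aspherical manifold $A_0$. Its fundamental group is therefore an extension of $\pi_1(A_0)$ by the generic stabilizer. Such an extension has a torsion-free subgroup of finite index.
The corresponding cover is a variety finite and \'etale over $A_0$, hence an abelian variety.
\end{proof}

\ssec{The role of the hypotheses}

\sssec{}
Let $X$ be any smooth connected projective variety of positive dimension. The induction functor $\QCoh(X)\to\Dmod(X)$ preserves compactness and its image generates. So the condition on the right adjoint in Definition \ref{d:finite} cannot be dropped.

The functor from $\QCoh(\on{pt})$ that sends $\BC$ to $\CO_X$ is finite and non-zero. So ``non-torsion'' cannot be replaced by ``non-zero'' in Theorem \ref{t:A}(c).

For an elliptic curve $E$, take the external product of \eqref{e:LR} with $\CO_X$. This is a finite functor to $\Dmod(E\times X)$ whose image contains non-lisse coherent objects. So the Chern number condition in Theorem \ref{t:B} is needed.

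\section{Implications for spectral stacks}\label{s:spectral}

In this section we prove Theorem \ref{t:C}. For points (a) and (b) we construct a finite functor and apply Theorem \ref{t:A}.

\ssec{Semi-orthogonal components}

\sssec{Proof of point (a)}
Let $\iota:\Dmod(\CX)^c\to\mathbf C$ be the embedding and $\lambda$ its left adjoint. Put $c=\iota(\D)$. Let $F$ be the ind-extension of
$$\Perf(S)\to\Dmod(\CX)^c,\qquad N\mapsto\lambda(\pi^*N\otimes c).$$
It preserves compactness, and $F(\CO_S)\simeq\D$ is not torsion.

For compact $M$ and perfect $N$ we have
$$\RHom(F(N),M)\simeq\RHom_\CZ(\pi^*N\otimes c,\iota M)\simeq\RHom_S\bigl(N,\pi_*R\mathcal Hom(c,\iota M)\bigr).$$
So the right adjoint of $F$ sends $M$ to $\pi_*R\mathcal Hom(c,\iota M)$. The complex $R\mathcal Hom(c,\iota M)$ is bounded below and has coherent cohomology. By the hypothesis on $\pi$, its direct image has coherent
cohomology too. Thus $F$ satisfies Theorem \ref{t:A}(c). \qed

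\sssec{}
The left adjoint is essential. Let $C$ be a smooth projective curve of genus at least $2$, with Jacobian $J$. By Kashiwara's lemma and \eqref{e:LR}, the category $\Dmod(C)^c$ embeds fully faithfully in $\Coh(J^\natural)$.

\ssec{Equivalences}

We now prove point (b).

\sssec{The diagonal of $\CZ$ is finite}
The identity functor of $\Dmod(\CX)$ has kernel $\Delta_*\omega_\CX$ \cite[Proposition 8.4.6]{DG}. This kernel is coherent, since the diagonal of $\CX$ is finite, and hence it is compact. So the identity is a compact object of the category of continuous
endofunctors. This property is invariant under equivalences.

For $\QCoh(\CZ)$, the identity has kernel $\Delta_*\CO_\CZ\in\QCoh(\CZ\times\CZ)$ \cite[Corollaries 4.3.4 and 4.3.8]{DG}. For $\IndCoh(\CZ)$, it has kernel $\Delta_*\omega_\CZ\in\IndCoh(\CZ\times\CZ)$
\cite[Proposition 4.4.9]{DG}. Compact objects are perfect in the first case and coherent in the second \cite[Corollary 1.4.3 and Theorem 3.3.5]{DG}.

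In either case, the affine map $\Delta$ sends a coherent sheaf with full support to a coherent sheaf. Hence $\Delta$ is finite.

\sssec{Reduction to $\IndCoh$}
Suppose that the equivalence is with $\QCoh(\CZ)$, so that $\Delta_*\CO_\CZ$ is perfect. For $N\in\Coh(\CZ)$ and $N'\in\QCoh(\CZ)^\heartsuit$ we have
$$N\otimes N'\simeq p_{2*}\bigl(\Delta_*\CO_\CZ\otimes(N\boxtimes N')\bigr).$$
The right-hand side is bounded below, uniformly in $N'$. So $N$ has finite Tor-dimension and is perfect.

Thus $\Coh(\CZ)=\Perf(\CZ)$. The categories $\QCoh(\CZ)$ and $\IndCoh(\CZ)$ are now both compactly generated, with the same compact objects. So they are equivalent.

\sssec{End of the proof}
The stack $\CZ$ is separated. By \cite[Theorem 1.1]{Ol} and resolution of singularities, there is a proper surjection $f:S\to\CZ$ with $S$ smooth and quasi-projective. Consider
$$\QCoh(S)=\IndCoh(S)\xrightarrow{f_*}\IndCoh(\CZ)\simeq\Dmod(\CX).$$
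This functor preserves compactness. Its right adjoint $f^!$ sends coherent complexes to complexes with coherent cohomology. Moreover, $f^!$ is conservative by \cite[Lemma 3.2.2]{DG}, so the image generates. Hence Theorem \ref{t:A}(b) holds. \qed

\ssec{The dual of a virtually abelian stack}

\sssec{Proof of point (c)}
Passing to a Galois closure, write $\CX=[A/K]$, with $K$ a finite group acting on the variety $A$. By \'etale descent and \eqref{e:LR},
$$\Dmod(\CX)\simeq\QCoh(A^\natural)^K.$$
Each element of $K$ acts on $A$ by a group automorphism followed by a translation. Under \eqref{e:LR}, the former becomes an automorphism of $A^\natural$ and the latter becomes tensoring with a line bundle \cite[Sect.~3]{La}.

The autoequivalences of this form have as kernels line bundles on graphs of automorphisms. Such kernels have no negative Ext groups. So these autoequivalences form the full sub-$2$-group $\on{Aut}(A^\natural)\ltimes\on{Pic}(A^\natural)$ of all autoequivalences, where $\on{Pic}$ denotes the Picard groupoid.

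The action of $K$ factors through this $2$-group. It therefore defines a $\mathbb G_m$-gerbe over $[A^\natural/K]$, and $\QCoh(A^\natural)^K$ is the category of sheaves of weight one on that gerbe.

The gerbe is trivial over $A^\natural$, so its class is killed by $m=|K|$. By the Kummer sequence it is induced from a $\mu_m$-gerbe $\CZ\to[A^\natural/K]$. The sheaves of weight one form a direct summand of $\QCoh(\CZ)$. The stack $\CZ$ is smooth, separated and Deligne--Mumford, and its coarse space $A^\natural/K$ is quasi-projective. \qed

\end{document}
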